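\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Crys}{\mathrm{Crys}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\kk}{\Bbbk}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Existence and uniqueness of the crystal commutor]{Existence and uniqueness of the crystal commutor for all Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamnitzer and Tingley expressed the crystal commutor of a reductive Lie algebra through Kashiwara's involution. We show that for every Kac-Moody algebra, symmetrizable or not, their formula gives the one and only commutor that satisfies the cactus relation. We extend the formula to any number of tensor factors and classify the linear solutions of the cactus relation. In symmetrizable type we show that this commutor is, up to explicit signs, the crystal limit of Drinfeld's unitarized $R$-matrix.
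\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Kac-Moody algebra. For crystals $A$ and $B$ of integrable highest weight representations, there are usually many isomorphisms from $A\otimes B$ to $B\otimes A$. When $\g$ is finite dimensional, Henriques and Kamnitzer \cite{HK} used the Sch\"utzenberger involution to choose one of them, the commutor, and proved that it satisfies the cactus relation. Kamnitzer and Tingley \cite{KT1} then showed that the commutor acts on highest weight elements by
\[
b_\lambda\otimes c\longmapsto b_\mu\otimes *c,
\]
where $*$ is Kashiwara's involution. This formula makes sense for all symmetrizable $\g$, and Savage \cite{S} proved the cactus relation in that generality, using quiver varieties and folding.

In this note we show that the formula is forced. For every $\g$, symmetrizable or not, exactly one natural isomorphism $A\otimes B\to B\otimes A$ satisfies the cactus relation, and it is the one above. This contains the theorems of \cite{KT1} and \cite{S}, and it answers the question in \cite{KT1} of how the cactus relation is related to Kashiwara's embedding theorem. Existence comes from an extension of the formula to $n$ factors: reversing $n$ factors is Kashiwara's involution for a Kac-Moody algebra with $n-2$ additional nodes. Uniqueness holds even among linear maps, up to scalars which we determine completely.

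In finite type, Kamnitzer and Tingley \cite{KT2} also showed that Drinfeld's unitarized $R$-matrix preserves crystal lattices and reduces to the commutor, up to signs. Tingley \cite[Motivation 1]{T} raised the problem of extending this to symmetrizable Kac-Moody algebras. We obtain that extension from an exact formula, which holds before passing to the crystal limit.

Several of our tools have precedents. Adding nodes to realize a tensor product is the framing construction, used for canonical bases by Fang and Lan \cite{FL} and in work of Y.~Li discussed there. Our formula for $n$ factors is a combinatorial counterpart of Savage's description of the reversal by adjoints of quiver representations. The idea of controlling a twist through the components of highest weights $\lambda+\mu$ and $\lambda+\mu-\alpha_i$ appears, for quantum groups of finite type, in work of Neshveyev and Tuset \cite{NT}. Canonical bases of coinvariants go back to Lusztig \cite[Chapters 27, 28]{Lu}.

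\section{Background}

\subsection{Notation and terminology}\label{notation}
Our conventions for abstract crystals are those of \cite[Section 7]{Kas3}.
\begin{itemize}
\item $I$ is the finite set of nodes of $\g$, and $\alpha_i,\alpha_i^\vee$ are the simple roots and coroots. The Cartan matrix $(\la\alpha_i^\vee,\alpha_j\ra)$ need not be symmetrizable.

\item The weight lattice $\Lambda$ is free of finite rank. It contains the $\alpha_i$, which are linearly independent, and fundamental weights $\Lambda_i$. The dominant weights form the monoid $\Lambda_+$. We put $\hgt(\sum m_i\alpha_i)=\sum m_i$.

\item A crystal has operators $e_i,f_i$ and functions $\wt$, $\varepsilon_i$ and $\varphi_i=\varepsilon_i+\la\alpha_i^\vee,\wt\ra$. A morphism preserves these functions and commutes with these operators. An element killed by every $e_i$ is called highest weight.

\item We write $\varepsilon(b)\le\lambda$ if $\varepsilon_i(b)\le\la\alpha_i^\vee,\lambda\ra$ for all $i$.

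\item In a tensor product, weights add and
\begin{gather*}
\varepsilon_i(a\otimes b)=\max\{\varepsilon_i(a),\ \varepsilon_i(b)-\la\alpha_i^\vee,\wt a\ra\},\\
f_i(a\otimes b)=\begin{cases} f_ia\otimes b&\text{if }\varphi_i(a)>\varepsilon_i(b),\\ a\otimes f_ib&\text{otherwise.}\end{cases}
\end{gather*}
The rule for $e_i$ is the same with $\ge$ in place of $>$.

\item The elementary crystal $B^i$ has elements $u_i(m)$, $m\in\mathbb Z$. Here $u_i(m)$ has weight $-m\alpha_i$, $\varepsilon_i(u_i(m))=m$ and $f_iu_i(m)=u_i(m+1)$. For $j\ne i$ we have $e_j=f_j=0$ and $\varepsilon_j=-\infty$.
\end{itemize}

\subsection{Kashiwara's involution on $B_\infty$}
For symmetrizable $\g$ the following theorem is due to Kashiwara \cite{Kas1,Kas2}. For arbitrary $\g$, the crystals $B_\lambda$ are given by Littelmann's path model \cite{Lit}, \cite[Section 6.4]{J1}, and the statements on $B_\infty$ are due to Joseph \cite[Section 2.5]{J2}.

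\begin{Theorem}\label{known}
There are crystals $B_\lambda$, for $\lambda\in\Lambda_+$, and $B_\infty$, with the following properties.
\begin{enumerate}
\item[(i)] $B_\lambda$ is generated under the $f_i$ by an element $b_\lambda$ of weight $\lambda$. On it, $\varepsilon_i$ and $\varphi_i$ count how many times $e_i$ and $f_i$ can be applied. Each component of $B_\lambda\otimes B_\mu$ is isomorphic to some $B_\nu$.
\item[(ii)] $B_\infty$ is generated under the $f_i$ by an element $b_\infty$ of weight $0$. On it, $f_i$ never gives $0$, and $\varepsilon_i$ counts how many times $e_i$ can be applied. There are injections $\iota:B_\lambda\to B_\infty$ which send $b_\lambda$ to $b_\infty$ and commute with the $e_i$.
\item[(iii)] There is a weight preserving involution $*$ of $B_\infty$ such that, for each $i$, the map
\[
\Psi_i:B_\infty\to B_\infty\otimes B^i,\qquad c\mapsto *(e_i^m(*c))\otimes u_i(m),\quad m=\varepsilon_i(*c),
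\]
is an injective morphism.
\end{enumerate}
\end{Theorem}

We identify $B_\lambda$ with $\iota(B_\lambda)$. For $c\in B_\infty$ we write $|c|=-\wt c$, so that $c$ has weight $\lambda-|c|$ as an element of $B_\lambda$. The identification respects $\varepsilon_i$, and it respects $f_i$ whenever the result in $B_\lambda$ is not $0$. The following is \cite[Proposition 8.2]{Kas3}. We recall its proof to show that symmetrizability plays no role.

\begin{Lemma}\label{image}
$B_\lambda=\{c\in B_\infty:\varepsilon(*c)\le\lambda\}$.
\end{Lemma}

\begin{proof}
Put $m=\varepsilon_i(*c)$ and apply the tensor product rule to $\Psi_i(c)$. It shows that $f_j$ does not change $m$ for $j\ne i$, and that $\varphi_i(c)\ge-m$ in $B_\infty$. It also shows that $f_i$ raises $m$ by one if $\varphi_i(c)=-m$, and fixes $m$ otherwise. So if $\varepsilon(*c)\le\lambda$, then $\varepsilon(*(f_ic))\le\lambda$ exactly when $\varphi_i(c)+\la\alpha_i^\vee,\lambda\ra>0$. For $c\in B_\lambda$, this is the condition that $f_ic\neq0$ in $B_\lambda$. No $f_j$ decreases $m$, so the lemma follows by induction on $\hgt|c|$.
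\end{proof}

\subsection{The commutor}
Let $\Crys$ be the monoidal category of crystals whose components are isomorphic to various $B_\lambda$. In this category, $a\otimes b$ is highest weight if and only if $a$ is highest weight and $\varepsilon(b)\le\wt a$. By Lemma \ref{image}, the highest weight elements of $B_\lambda\otimes B_\mu$ are therefore the $b_\lambda\otimes c$ with $\varepsilon(c)\le\lambda$ and $\varepsilon(*c)\le\mu$. Following \cite{KT1}, we let $\sigma_{B_\lambda,B_\mu}$ be the isomorphism which acts on these elements by
\begin{equation}\label{sigma}
\sigma_{B_\lambda,B_\mu}(b_\lambda\otimes c)=b_\mu\otimes *c.
\end{equation}
Since $B_\lambda$ has no nontrivial automorphisms, these maps extend uniquely to a natural isomorphism $\sigma_{A,B}:A\otimes B\to B\otimes A$. It is involutive, meaning that $\sigma_{B,A}\circ\sigma_{A,B}=1$.

A natural isomorphism $s_{A,B}:A\otimes B\to B\otimes A$ satisfies the \emph{cactus relation} if
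\begin{equation}\label{cactus}
s_{A,C\otimes B}\circ(1\otimes s_{B,C})=s_{B\otimes A,C}\circ(s_{A,B}\otimes1)
\end{equation}
for all $A,B,C$. If it is also involutive, it is called a coboundary structure.

\subsection{Drinfeld's commutor}\label{quantum}
This subsection is needed only for Theorem \ref{drinfeld}. Suppose that $\g$ is symmetrizable. Choose a symmetric form on $\Lambda$, with values in $\frac1D\mathbb Z$, such that $(\alpha_i,\lambda)=d_i\la\alpha_i^\vee,\lambda\ra$ for positive integers $d_i$. Put $\rho=\sum\Lambda_i$ and $C(\lambda)=(\lambda,\lambda+2\rho)$. We take $U_q(\g)$ over $\mathbb Q(q^{1/D})$, with
\[
\Delta E_i=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i\otimes F_i,
\]
where $K_i$ acts in weight $\lambda$ by $q^{(\alpha_i,\lambda)}$. Let $V_\lambda$ be the irreducible module with highest weight vector $v_\lambda$.

Of the two mutually inverse standard braidings \cite[Chapter 32]{Lu}, let $\sigma^{br}$ be the one for which
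\begin{equation}\label{braid}
\sigma^{br}(v_\lambda\otimes w)=q^{-(\lambda,\wt w)}\,w\otimes v_\lambda .
\end{equation}
Drinfeld's commutor $\sigma^{dr}$ is its unitarization \cite{D}, \cite{KT2}. On the $V_\nu$-isotypic part of $V_\lambda\otimes V_\mu$ it is
\[
\sigma^{dr}=q^{(C(\nu)-C(\lambda)-C(\mu))/2}\,\sigma^{br}.
\]

Let $\mathcal A$ be the ring of functions regular at $q^{1/D}=0$, with maximal ideal $\mathfrak m$. We use three facts from \cite{Kas1,Kas2}.
\begin{itemize}
\item $V_\lambda$ has a crystal basis $(\LL_\lambda,B_\lambda)$ over $\mathcal A$, and $(\LL_\lambda\otimes\LL_\mu,B_\lambda\otimes B_\mu)$ is a crystal basis isomorphic to a direct sum of various $(\LL_\nu,B_\nu)$.
\item The canonical basis $\{G(c)\}_{c\in B_\infty}$ of $U_q^-(\g)$ has the property that, for $c\in B_\lambda$, the vector $G(c)v_\lambda$ lies in $\LL_\lambda$ and reduces to $c$.
\item The anti-automorphism $x\mapsto x^*$ of $U_q^-(\g)$ which fixes each $F_i$ satisfies $G(c)^*=G(*c)$.
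\end{itemize}

\section{Main theorems}

\begin{Theorem}\label{main}
Let $\g$ be any Kac-Moody algebra.
\begin{enumerate}
\item[(i)] The commutor $\sigma$ satisfies the cactus relation.
\item[(ii)] Every natural isomorphism $A\otimes B\to B\otimes A$ on $\Crys$ which satisfies the cactus relation is equal to $\sigma$.
\end{enumerate}
In particular $\Crys$ has exactly one coboundary structure.
\end{Theorem}

For symmetrizable $\g$, part (i) is Savage's theorem. Part (ii), applied to the commutor of \cite{HK}, gives the main theorem of \cite{KT1}. We also get the following answer to \cite[Question 1]{KT1}.

\begin{Corollary}\label{cor}
Let $\dagger$ be a weight preserving involution of $B_\infty$ for which Lemma \ref{image} holds with $\dagger$ in place of $*$. Then $\dagger$ has the property in Theorem \ref{known}(iii) if and only if the commutor $b_\lambda\otimes c\mapsto b_\mu\otimes\dagger c$ satisfies the cactus relation. Each condition is equivalent to $\dagger=*$.
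\end{Corollary}

Next we extend \eqref{sigma} to $n\ge2$ factors. Fix $\lambda_1,\dots,\lambda_n\in\Lambda_+$. Define
\[
\rev_k:B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_k}\to B_{\lambda_k}\otimes\cdots\otimes B_{\lambda_1}
\]
by $\rev_1=1$ and $\rev_k=\sigma_{B_{\lambda_{k-1}}\otimes\cdots\otimes B_{\lambda_1},\,B_{\lambda_k}}\circ(\rev_{k-1}\otimes1)$. Such reversals of consecutive factors generate the action of the cactus group \cite{HK}.

Let $\tilde\g$ be the Kac-Moody algebra obtained from $\g$ by adding pairwise non-adjacent nodes $o_2,\dots,o_{n-1}$, with
\[
\la\alpha_i^\vee,\alpha_{o_k}\ra=-\la\alpha_i^\vee,\lambda_k\ra,\qquad \la\alpha_{o_k}^\vee,\alpha_i\ra=-d_i\la\alpha_i^\vee,\lambda_k\ra\qquad(i\in I).
\]
If $\g$ is symmetrizable we take the $d_i$ from Section \ref{quantum}, and then $\tilde\g$ is symmetrizable too. Otherwise we take $d_i=1$. Let $\tilde B_\infty$ and $\tilde b_\infty$ be the objects of Theorem \ref{known} for $\tilde\g$.

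Any element of $B_{\lambda_k}\otimes\cdots\otimes B_{\lambda_n}$ can be reached by lowering operators from an element whose first factor is $b_{\lambda_k}$. So each highest weight element of $B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_n}$ can be written as
\begin{equation}\label{nested}
x=b_{\lambda_1}\otimes w_2\bigl(b_{\lambda_2}\otimes w_3(\cdots w_{n-1}(b_{\lambda_{n-1}}\otimes w_nb_{\lambda_n})\cdots)\bigr),
\end{equation}
where the $w_k$ are monomials in the $f_i$, $i\in I$. Put
\[
\kappa(x)=w_2\,f_{o_2}\,w_3\,f_{o_3}\cdots f_{o_{n-1}}\,w_n\,\tilde b_\infty .
\]
Define $\kappa'$ in the same way for the reversed product, keeping the node $o_k$ attached to the factor $B_{\lambda_k}$.

\begin{Theorem}\label{nfold}
The maps $\kappa$ and $\kappa'$ are well defined and injective. For every highest weight element $x$ of $B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_n}$,
\[
\kappa'(\rev_n(x))=*\kappa(x).
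\]
\end{Theorem}

For $n=2$ no nodes are added, and this is \eqref{sigma}.

We now allow linear combinations. Let $\kk$ be a field. The category $\kk\Crys$ has the same objects as $\Crys$. Its morphisms are the linear maps $\kk A\to\kk B$ whose restriction to each component of $A$ is a linear combination of crystal morphisms. A \emph{linear commutor} is a natural isomorphism $s_{A,B}:A\otimes B\to B\otimes A$ in $\kk\Crys$ which satisfies \eqref{cactus}. It determines scalars $\eta(\lambda,\mu)$ and $\chi_i$ in $\kk^\times$ by
\[
s(b_\lambda\otimes b_\mu)=\eta(\lambda,\mu)\,b_\mu\otimes b_\lambda,\qquad s(b_{\Lambda_i}\otimes f_ib_{\Lambda_i})=\chi_i\,b_{\Lambda_i}\otimes f_ib_{\Lambda_i}.
\]
We write $\chi(\sum m_i\alpha_i)=\prod\chi_i^{m_i}$.

A function $\eta:\Lambda_+\times\Lambda_+\to\kk^\times$ is a $2$-cocycle if $\eta(\lambda,\mu)\eta(\lambda+\mu,\nu)=\eta(\mu,\nu)\eta(\lambda,\mu+\nu)$. Every $2$-cocycle is the product of a bicharacter of $\Lambda$ and a coboundary $g(\lambda)g(\mu)/g(\lambda+\mu)$. To see this, note that $\Lambda_+\cong\mathbb N^I\times\mathbb Z^r$, and use ordered monomials in the generators as a basis of the twisted monoid algebra. In particular $\omega(\lambda,\mu)=\eta(\lambda,\mu)/\eta(\mu,\lambda)$ extends uniquely to a bicharacter of $\Lambda$. We call the cocycle $\eta$ \emph{admissible} if $\omega(\lambda,\alpha_i)=1$ whenever $\la\alpha_i^\vee,\lambda\ra=0$.

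\begin{Theorem}\label{linear}
Let $\g$ be any Kac-Moody algebra.
\begin{enumerate}
\item[(i)] A linear commutor sends each highest weight element $b_\lambda\otimes c$ of $B_\lambda\otimes B_\mu$ to a multiple of $b_\mu\otimes*c$. If $\eta=1$, the multiple is $\chi(|c|)$.
\item[(ii)] The map $s\mapsto(\eta,\chi)$ is a bijection from linear commutors to pairs consisting of an admissible $2$-cocycle and an element of $(\kk^\times)^I$.
\item[(iii)] The linear commutor $s$ is involutive if and only if $\eta(\lambda,\mu)\eta(\mu,\lambda)=1$ for all $\lambda,\mu$ and $\chi_i^2=1$ for all $i$.
\end{enumerate}
\end{Theorem}

The last theorem says that the crystal limit of $\sigma^{dr}$ is the linear commutor with $\eta=1$ and all $\chi_i=-1$. For a module $V$, write $[v]$ for the class of $v$ in the space of coinvariants $\overline V=V/\sum_iF_iV$.

\begin{Theorem}\label{drinfeld}
Let $\g$ be any symmetrizable Kac-Moody algebra.
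\begin{enumerate}
\item[(i)] The classes $[v_\lambda\otimes G(c)v_\mu]$, for $b_\lambda\otimes c$ highest weight in $B_\lambda\otimes B_\mu$, form a basis of $\overline{V_\lambda\otimes V_\mu}$, and
\[
\sigma^{dr}[v_\lambda\otimes G(c)v_\mu]=(-1)^{\hgt|c|}\,[v_\mu\otimes G(*c)v_\lambda].
\]
\item[(ii)] We have $\sigma^{dr}(\LL_\lambda\otimes\LL_\mu)=\LL_\mu\otimes\LL_\lambda$. Modulo $\mathfrak m$, the map $\sigma^{dr}$ acts as $(-1)^{\hgt(\lambda+\mu-\nu)}\sigma$ on each component of $B_\lambda\otimes B_\mu$ of highest weight $\nu$.
\end{enumerate}
\end{Theorem}

In finite type, part (ii) is the result of \cite{KT2} mentioned in the introduction.

\section{Proofs}

\subsection{Existence}
As in \cite{KT1}, we work with Kashiwara data. The Kashiwara data of $c\in B_\infty$ along a sequence of nodes $j_1,j_2,\dots$ are the integers
\[
p_1=\varepsilon_{j_1}(c),\quad p_2=\varepsilon_{j_2}(e_{j_1}^{p_1}c),\quad p_3=\varepsilon_{j_3}(e_{j_2}^{p_2}e_{j_1}^{p_1}c),\quad\dots
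\]
From now on, fix a sequence $j_1,j_2,\dots$ in which each element of $I$ occurs infinitely often. Almost all $p_k$ vanish, and the monomial $\ff_c=f_{j_1}^{p_1}f_{j_2}^{p_2}\cdots$ satisfies $\ff_cb_\infty=c$.

Let $y$ be a highest weight element of weight $\nu$ in an object $A$ of $\Crys$. For $c\in B_\nu$, the element $\ff_cy$ is the copy of $c$ in the component of $y$. So by naturality
\begin{equation}\label{natural}
\sigma_{A,B_\mu}(y\otimes c)=b_\mu\otimes\ff_{*c}\,y
\end{equation}
whenever $y\otimes c$ is highest weight in $A\otimes B_\mu$.

For any finite sequence of nodes $k_1,\dots,k_M$, iterating Theorem \ref{known}(iii) gives an injective morphism $B_\infty\to B_\infty\otimes B^{k_M}\otimes\cdots\otimes B^{k_1}$. It has the form
\begin{equation}\label{string}
c\mapsto c'\otimes u_{k_M}(p_M)\otimes\cdots\otimes u_{k_1}(p_1),\qquad\text{where}\quad *c=f_{k_1}^{p_1}\cdots f_{k_M}^{p_M}(*c')
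\end{equation}
and the $p_l$ are the Kashiwara data of $*c$ along this sequence.

Given $h$, choose $N$ so large that, for the sequence $j_1,\dots,j_N$, we have $c'=b_\infty$ whenever $\hgt|c|\le h$. Put $Z=B^{j_N}\otimes\cdots\otimes B^{j_1}$, and write the image of such a $c$ as $b_\infty\otimes\hat c$ with $\hat c\in Z$.

\begin{Lemma}\label{hat}
If $\hgt|c|<h$, then $\wt\hat c=\wt c$, $\varepsilon_i(\hat c)=\varepsilon_i(c)$ and $f_i\hat c=\widehat{f_ic}$.
\end{Lemma}

\begin{proof}
The first claim is clear. Since $f_i(b_\infty\otimes\hat c)=b_\infty\otimes\widehat{f_ic}$, the operator $f_i$ acts on the second factor. This gives the third claim, and it shows that $\varepsilon_i(\hat c)\ge\varphi_i(b_\infty)=0$. Hence $\varepsilon_i(c)=\max\{0,\varepsilon_i(\hat c)\}=\varepsilon_i(\hat c)$.
\end{proof}

\begin{Lemma}\label{kappa}
The map $\kappa$ is well defined and injective. If $x=b_1\otimes\cdots\otimes b_n$ is highest weight, then
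\[
*\kappa(x)=\ff_{*b_n}\,f_{o_{n-1}}\,\ff_{*b_{n-1}}\cdots f_{o_2}\,\ff_{*b_2}\,\tilde b_\infty .
\]
\end{Lemma}

\begin{proof}
Take $h$ larger than the number of operators in the expressions \eqref{nested} under consideration. Apply \eqref{string} to $\tilde\g$ and the sequence
\[
j_1,\dots,j_N,\ o_{n-1},\ j_1,\dots,j_N,\ o_{n-2},\ \dots,\ o_2,\ j_1,\dots,j_N .
\]
This gives an injective morphism of $\tilde\g$-crystals
\[
\tilde\Psi:\tilde B_\infty\to\tilde B_\infty\otimes Z\otimes B^{o_2}\otimes Z\otimes\cdots\otimes B^{o_{n-1}}\otimes Z .
\]
For $2\le k\le n$ let
\[
P_k=\tilde b_\infty\otimes\bigl(\hat b_\infty\otimes u_{o_2}(0)\bigr)\otimes\cdots\otimes\bigl(\hat b_\infty\otimes u_{o_{k-1}}(0)\bigr),
\]
so that $P_2=\tilde b_\infty$. This element has weight zero, and $\varepsilon=\varphi=0$ at every node of $\tilde\g$. For $y=c_k\otimes\cdots\otimes c_n$ in $B_{\lambda_k}\otimes\cdots\otimes B_{\lambda_n}$ with $\sum\hgt|c_l|<h$, put
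\[
D(y)=P_k\otimes\bigl(\hat c_k\otimes u_{o_k}(1)\bigr)\otimes\cdots\otimes\bigl(\hat c_{n-1}\otimes u_{o_{n-1}}(1)\bigr)\otimes\hat c_n .
\]
Then $D(b_{\lambda_n})=\tilde\Psi(\tilde b_\infty)$. We claim that, within this range of heights,
\begin{align}
f_iD(y)&=D(f_iy)&&\text{if $i\in I$ and $f_iy\ne0$},\label{D1}\\
f_{o_{k-1}}D(y)&=D(b_{\lambda_{k-1}}\otimes y)&&\text{if $k\ge3$}.\label{D2}
\end{align}

For \eqref{D1}, note that $u_{o_l}(1)$ has $\varepsilon_i=-\infty$, and its weight pairs with $\alpha_i^\vee$ to give $\la\alpha_i^\vee,\lambda_l\ra$. By Lemma \ref{hat}, the block $\hat c_l\otimes u_{o_l}(1)$ therefore has the same $\varepsilon_i$ and $\varphi_i$ as $c_l\in B_{\lambda_l}$, and $f_i$ acts on this block through $\hat c_l$. Also $\varepsilon_i(\hat c_n)=\varepsilon_i(c_n)$. The part of $D(y)$ to the right of $P_k$ has $\varepsilon_i\ge0=\varphi_i(P_k)$, so $f_i$ does not act on $P_k$. The tensor product rule now selects the same position in $D(y)$ as in $y$, and Lemma \ref{hat} gives \eqref{D1}.

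For \eqref{D2}, write $o=o_{k-1}$. The part of $D(y)$ to the left of $u_o(0)$ has $\varphi_o=0=\varepsilon_o(u_o(0))$, and the part to the right has $\varepsilon_o=-\infty$. So $f_o$ changes $u_o(0)$ to $u_o(1)$, as required.

Reading \eqref{nested} from the inside out, we obtain
\[
\tilde\Psi(w_2f_{o_2}\cdots f_{o_{n-1}}w_n\tilde b_\infty)=D(b_2\otimes\cdots\otimes b_n).
\]
The right side depends only on $x$. It also determines $x$, because $b_1=b_{\lambda_1}$. Since $\tilde\Psi$ is injective, $\kappa$ is well defined and injective. The coordinates of $\hat b_l$ are the exponents in $\ff_{*b_l}$, so the formula for $*\kappa(x)$ is \eqref{string} for $\tilde\g$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{nfold}}]
Lemma \ref{kappa} applies to $\kappa'$ as well. Let $x=b_1\otimes\cdots\otimes b_n$ be highest weight. Then each $b_1\otimes\cdots\otimes b_k$ is highest weight, and so is its image $z_k$ under $\rev_k$. We have $z_1=b_{\lambda_1}$, and \eqref{natural} gives $z_k=b_{\lambda_k}\otimes\ff_{*b_k}z_{k-1}$. Thus
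\[
\rev_n(x)=b_{\lambda_n}\otimes\ff_{*b_n}\bigl(b_{\lambda_{n-1}}\otimes\ff_{*b_{n-1}}(\cdots(b_{\lambda_2}\otimes\ff_{*b_2}b_{\lambda_1})\cdots)\bigr).
\]
This is an expression of the form \eqref{nested} for the reversed product. Hence
\[
\kappa'(\rev_n(x))=\ff_{*b_n}f_{o_{n-1}}\cdots f_{o_2}\ff_{*b_2}\tilde b_\infty,
\]
which is $*\kappa(x)$ by Lemma \ref{kappa}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(i)}]
By naturality we may take $A=B_{\lambda_1}$, $B=B_{\lambda_2}$ and $C=B_{\lambda_3}$. Let $\rev_3'$ be the reversal of $C\otimes B\otimes A$. Applying Theorem \ref{nfold} twice gives $\kappa(\rev_3'\rev_3x)=**\kappa(x)=\kappa(x)$ for each highest weight element $x$. So $\rev_3$ is the inverse of $\rev'_3=\sigma_{B\otimes C,A}\circ(\sigma_{C,B}\otimes1)$. Since $\sigma$ is involutive and natural, we get
\[
\sigma_{B\otimes A,C}\circ(\sigma_{A,B}\otimes1)=(\sigma_{B,C}\otimes1)\circ\sigma_{A,B\otimes C}=\sigma_{A,C\otimes B}\circ(1\otimes\sigma_{B,C}).\qedhere
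\]
\end{proof}

\subsection{Uniqueness}
Any natural isomorphism $s_{A,B}:A\otimes B\to B\otimes A$ in $\kk\Crys$ can be written as $\sigma_{A,B}\circ t_{A,B}$, where $t$ is a natural automorphism of $A\otimes B$. Naturality lets us move every $t$ to the right on both sides of \eqref{cactus}. By Theorem \ref{main}(i), $s$ is therefore a linear commutor if and only if
\begin{equation}\label{twist}
t_{A\otimes B,C}\circ(t_{A,B}\otimes1)=t_{A,B\otimes C}\circ(1\otimes t_{B,C}).
\end{equation}
We call such a $t$ a \emph{twist}. It multiplies $b_\lambda\otimes b_\mu$ by $\eta(\lambda,\mu)$, and $b_{\Lambda_i}\otimes f_ib_{\Lambda_i}$ by $\chi_i$. Evaluating \eqref{twist} on $b_\lambda\otimes b_\mu\otimes b_\nu$ shows that $\eta$ is a $2$-cocycle.

\begin{Lemma}\label{diagonal}
A twist multiplies each highest weight element $b_\lambda\otimes c$ of $B_\lambda\otimes B_\mu$ by a scalar $t_{\lambda,\mu}(c)$. With $\nu=\lambda+\mu-|c|$ and $\gamma\in\Lambda_+$, these scalars satisfy
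\begin{align}
\eta(\gamma,\lambda)\,t_{\gamma+\lambda,\mu}(c)&=\eta(\gamma,\nu)\,t_{\lambda,\mu}(c),\label{ta}\\
\eta(\mu,\gamma)\,t_{\lambda,\mu+\gamma}(c)&=\eta(\nu,\gamma)\,t_{\lambda,\mu}(c).\label{tb}
\end{align}
If moreover $\varepsilon_i(c)=\la\alpha_i^\vee,\lambda\ra$ and $f_ic\in B_\mu$, then
\begin{equation}\label{tc}
\eta(\Lambda_i,\lambda)\,t_{\Lambda_i+\lambda,\mu}(f_ic)=t_{\Lambda_i,\nu}(f_ib_\infty)\,t_{\lambda,\mu}(c).
\end{equation}
\end{Lemma}

\begin{proof}
Write $t(b_\lambda\otimes c)=b_\lambda\otimes T_{\lambda,\mu}(c)$. Here $T_{\lambda,\mu}(c)$ is a linear combination of elements $c'\in B_\mu$ for which $b_\lambda\otimes c'$ is highest weight of weight $\nu$. Evaluating \eqref{twist} on $b_\gamma\otimes b_\lambda\otimes c$ gives
\[
\eta(\gamma,\lambda)\,T_{\gamma+\lambda,\mu}(c)=\eta(\gamma,\nu)\,T_{\lambda,\mu}(c).
\]
So the line spanned by $T_{\lambda,\mu}(c)$ is the same for all $\lambda$ with $\varepsilon(c)\le\lambda$.

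Fix $\mu$. We show by induction on $\hgt|c|$ that this line is $\kk c$. This is clear for $b_\mu$. Assume it for $c$, and suppose that $f_ic\in B_\mu$. Take any $\lambda\in\Lambda_+$ with $\varepsilon(c)\le\lambda$ and $\varepsilon_i(c)=\la\alpha_i^\vee,\lambda\ra$, for instance $\lambda=\sum_j\varepsilon_j(c)\Lambda_j$. By the tensor product rule,
\[
b_\lambda\otimes f_ic=f_i(b_\lambda\otimes c).
\]
So $b_\lambda\otimes f_ic$ is the copy of $f_ib_\nu$ in the component of $b_\lambda\otimes c$. Since $\varepsilon(f_ib_\nu)\le\Lambda_i$, the element $x=b_{\Lambda_i}\otimes b_\lambda\otimes f_ic$ is highest weight. We evaluate \eqref{twist} on $x$.

The left side gives $\eta(\Lambda_i,\lambda)\,b_{\Lambda_i}\otimes b_\lambda\otimes T_{\Lambda_i+\lambda,\mu}(f_ic)$. On the right side, $1\otimes t$ multiplies $x$ by $t_{\lambda,\mu}(c)$, by the inductive hypothesis. The remaining map acts on $x$ as $t$ acts on $b_{\Lambda_i}\otimes f_ib_\nu$. That is multiplication by a scalar, because $f_ib_\nu$ is the only element of its weight in $B_\nu$. Hence $T_{\Lambda_i+\lambda,\mu}(f_ic)\in\kk f_ic$. This completes the induction, and it also proves \eqref{ta} and \eqref{tc}.

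Finally, by the tensor product rule, $c\otimes b_\gamma$ is the copy of $c$ in the component $B_{\mu+\gamma}$ of $B_\mu\otimes B_\gamma$. So evaluating \eqref{twist} on $b_\lambda\otimes c\otimes b_\gamma$ gives \eqref{tb}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(ii)}]
Such an isomorphism is a linear commutor over $\mathbb Q$ whose twist $t$ permutes the elements of each $B_\lambda\otimes B_\mu$. By Lemma \ref{diagonal}, $t$ fixes every highest weight element. Hence $t=1$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
The involution $*$ has both properties. If the commutor defined by $\dagger$ satisfies the cactus relation, it equals $\sigma$, and taking $\lambda$ and $\mu$ large gives $\dagger=*$.

Suppose instead that $\dagger$ has the property in Theorem \ref{known}(iii). The resulting morphisms agree with the $\Psi_i$ on $b_\infty$, and hence everywhere. For $c\ne b_\infty$, choose $i$ so that $\Psi_i(c)=c'\otimes u_i(m)$ with $m>0$. Then $\dagger c=f_i^m(\dagger c')$ and $*c=f_i^m(*c')$. So $\dagger=*$ by induction on $\hgt|c|$.
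\end{proof}

\subsection{Linear commutors}
It remains to decide which cocycles $\eta$ come from twists.

\begin{Lemma}\label{admissible}
A bicharacter $\eta$ of $\Lambda$ comes from a twist if and only if it is admissible.
\end{Lemma}

\begin{proof}
Suppose that $\eta$ comes from a twist $t$. Let $\lambda$ be dominant with $\la\alpha_i^\vee,\lambda\ra=0$. By \eqref{ta} and \eqref{tb},
\[
t_{\Lambda_i+\lambda,\Lambda_i}(f_ib_\infty)=\eta(\lambda,\Lambda_i-\alpha_i)\chi_i,\qquad t_{\Lambda_i,\Lambda_i+\lambda}(f_ib_\infty)=\eta(\Lambda_i-\alpha_i,\lambda)\chi_i .
\]
Substitute these in \eqref{tc} with $c=b_\infty$ and $\mu=\Lambda_i$. The result is $\eta(\lambda,\alpha_i)=\eta(\alpha_i,\lambda)$. Such $\lambda$ generate the kernel of $\alpha_i^\vee$, so $\eta$ is admissible.

Conversely, let $\eta$ be admissible and put $z_i=\omega(\Lambda_i,\alpha_i)$. Then
\begin{equation}\label{z}
\eta(\lambda,\alpha_i)=z_i^{\la\alpha_i^\vee,\lambda\ra}\,\eta(\alpha_i,\lambda)\qquad\text{for all }\lambda\in\Lambda.
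\end{equation}
Call a $\kk^\times$-valued function $g$ on a crystal \emph{good} if
\[
g(f_ib)=z_i^{\varepsilon_i(b)}\,\eta(\alpha_i,\wt b)^{-1}\,g(b)\qquad\text{whenever }f_ib\ne0 .
\]
If $g$ and $g'$ are good, then so is
\[
(g\cdot g')(a\otimes b)=\eta(\wt a,\wt b)\,g(a)\,g'(b).
\]
Indeed, if $f_i$ acts on $a$, then $\varepsilon_i(a\otimes b)=\varepsilon_i(a)$ and the required identity is immediate. If $f_i$ acts on $b$, then $\varepsilon_i(a\otimes b)=\varepsilon_i(b)-\la\alpha_i^\vee,\wt a\ra$, and the identity is \eqref{z} for $\lambda=\wt a$.

The function $u_i(m)\mapsto(z_i\,\eta(\alpha_i,\alpha_i))^{m(m-1)/2}$ is good on $B^i$. Taking products gives a good function $g_Z$ on $Z$. The value $g_\infty(c)=g_Z(\hat c)$ does not change when $N$ is increased, and $g_\infty$ is good on $B_\infty$ by Lemma \ref{hat}. It follows that $c\mapsto\eta(|c|,\lambda)^{-1}g_\infty(c)$ is good on $B_\lambda$. So each object $A$ of $\Crys$ has a unique good function $g_A$ which equals $1$ on highest weight elements.

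The ratio $(g_A\cdot g_B)/g_{A\otimes B}$ of two good functions is constant on components. Multiplication by this ratio is therefore a natural automorphism $t_{A,B}$ of $A\otimes B$. The product of functions defined above is associative, and both sides of \eqref{twist} are multiplication by $(g_A\cdot g_B\cdot g_C)/g_{A\otimes B\otimes C}$. So $t$ is a twist, and it multiplies $b_\lambda\otimes b_\mu$ by $\eta(\lambda,\mu)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{linear}}]
The first statement of (i) follows from Lemma \ref{diagonal}. If $\eta=1$, then \eqref{ta} and \eqref{tb} show that $t_{\lambda,\mu}(c)$ is a function $t(c)$ of $c$ alone. Equation \eqref{tc} becomes $t(f_ic)=\chi_i\,t(c)$, so $t(c)=\chi(|c|)$. This proves (i).

By Lemma \ref{diagonal}, twists act by scalars on the elements of $A\otimes B$. They therefore form an abelian group, and $t\mapsto(\eta,\chi)$ is a homomorphism. It is injective by (i).

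To find its image, we let $t$ act on the components of highest weight $\nu$ in $B_\lambda\otimes B_\mu$ by one of the scalars
\[
\chi(\lambda+\mu-\nu)\qquad\text{or}\qquad g(\lambda)g(\mu)/g(\nu),
\]
where $\chi\in(\kk^\times)^I$ and $g:\Lambda_+\to\kk^\times$ are arbitrary. Both choices satisfy \eqref{twist}. The first shows that the image contains every pair $(1,\chi)$. The second shows that every coboundary occurs as $\eta$. Coboundaries do not affect $\omega$, and each cocycle is a bicharacter times a coboundary. So (ii) follows from Lemma \ref{admissible}.

For (iii), invert \eqref{cactus} and use naturality. This shows that $s'_{A,B}=s_{B,A}^{-1}$ is again a linear commutor. Its scalars are $\eta(\mu,\lambda)^{-1}$ and $\chi_i^{-1}$. Now $s$ is involutive exactly when $s=s'$, so (iii) follows from (ii).
\end{proof}

\subsection{The crystal limit of Drinfeld's commutor}

\begin{Lemma}\label{coinv}
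If $x\in U_q^-(\g)$ has weight $-\beta$, then
\[
\sigma^{dr}[v_\lambda\otimes xv_\mu]=(-1)^{\hgt\beta}\,[v_\mu\otimes x^*v_\lambda].
\]
\end{Lemma}

\begin{proof}
We may assume that $x=F_{i_1}\cdots F_{i_k}$. Put
\[
p=\sum_{a<b}(\alpha_{i_a},\alpha_{i_b})=\tfrac12(\beta,\beta)-(\beta,\rho).
\]
The formula for $\Delta F_i$ gives $[F_iu\otimes w]=-q^{(\alpha_i,\wt u)}[u\otimes F_iw]$. Using this $k$ times moves the $F_{i_a}$ to the second factor and reverses their order:
\[
[xv_\mu\otimes v_\lambda]=(-1)^kq^{(\beta,\mu)-p}\,[v_\mu\otimes x^*v_\lambda].
\]
Combining this with \eqref{braid}, we get
\[
\sigma^{br}[v_\lambda\otimes xv_\mu]=(-1)^kq^{-(\lambda,\mu)+(\beta,\lambda+\mu)-p}\,[v_\mu\otimes x^*v_\lambda].
\]
These classes have weight $\nu=\lambda+\mu-\beta$, so they come from the $V_\nu$-isotypic parts. Since
\[
\tfrac12\bigl(C(\nu)-C(\lambda)-C(\mu)\bigr)=(\lambda,\mu)-(\beta,\lambda+\mu)+p,
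\]
unitarization cancels the power of $q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{drinfeld}}]
Write the crystal basis of $V_\lambda\otimes V_\mu$ as a direct sum of copies of various $(\LL_\nu,B_\nu)$. The classes of the highest weight vectors of the summands form a basis of $\overline{V_\lambda\otimes V_\mu}$. They span over $\mathcal A$ the image $\overline\LL$ of $\LL_\lambda\otimes\LL_\mu$. Hence the highest weight elements $b_\lambda\otimes c$ give a basis of $\overline\LL/\mathfrak m\overline\LL$.

The vector $v_\lambda\otimes G(c)v_\mu$ lies in $\LL_\lambda\otimes\LL_\mu$ and reduces to $b_\lambda\otimes c$. By Nakayama's lemma, applied in each weight, the classes $[v_\lambda\otimes G(c)v_\mu]$ form an $\mathcal A$-basis of $\overline\LL$. Together with Lemma \ref{coinv} and $G(c)^*=G(*c)$, this proves (i).

Now decompose $V_\mu\otimes V_\lambda$ in the same way. With respect to the two decompositions, $\sigma^{dr}$ is given by a matrix of scalars, with one finite block for each $\nu$. The same matrix gives the induced map on coinvariants. By (i), each block is invertible over $\mathcal A$. Modulo $\mathfrak m$ it is the signed permutation matrix that takes $b_\lambda\otimes c$ to $(-1)^{\hgt|c|}\,b_\mu\otimes*c$. Since $|c|=\lambda+\mu-\nu$, this proves (ii).
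\end{proof}

\section{Questions}

Theorem \ref{main} was proved using only Theorem \ref{known}. Joseph and Lamprou \cite{JL} have extended the path model to generalized Kac-Moody algebras, where the tensor product rule at imaginary nodes is different.

\begin{Question}
Does Theorem \ref{main} hold for generalized Kac-Moody algebras?
\end{Question}

For symmetrizable $\g$, the commutor has a geometric meaning by \cite{S} and a quantum meaning by Theorem \ref{drinfeld}. Our construction in the remaining cases is purely combinatorial. By Theorem \ref{main}(ii), any other construction will give the same commutor as soon as it satisfies the cactus relation.

\begin{Question}
Is there a geometric construction of $\sigma$ when $\g$ is not symmetrizable?
\end{Question}

\end{document}
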